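\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\LH}{\mathcal{LH}}
\newcommand{\Dcat}{\mathsf{D}}
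\newcommand{\Kcat}{\mathsf{K}}
\newcommand{\FP}{\mathrm{FP}_\infty}
\newcommand{\Yo}{\mathbb{Y}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fgmod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}

\title{The resolving completion of an additive category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{resolving completion, generating subcategory, deflation-exact category, left heart, effaceable functor, derived category}

\subjclass[2020]{18G10, 18G80, 18E10, 18E35}

\begin{document}

\begin{abstract}
We characterize the classes of morphisms in an additive category that are, up to refinement, the deflations of an exact category generated by it. Whenever such an ambient category exists there is a largest one, which we construct in a functor category and in a derived category. This extends the resolving completion of Lawson, Letz and Sauter from weakly idempotent complete exact categories to its full range, which includes all deflation-exact and all $d$-exact categories. We deduce that every additive category generates a terminal exact category.
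\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An exact category is often studied through a smaller category that generates it, such as the projective modules over a ring, the vector bundles on a projective variety, or a cluster tilting subcategory. Conversely, one can start from the smaller category and ask which exact categories it generates. Lawson, Letz and Sauter \cite{LLS26} proved that a weakly idempotent complete small exact category $\cE$ has a \emph{resolving completion}, that is, a largest exact category in which $\cE$ is resolving. Besides being generating, a resolving subcategory is closed under extensions and under kernels of deflations. The authors of \cite{LLS26} expect their results to extend to one-sided exact categories, which means giving up the first closure condition. The one-sided case in the presence of kernels is treated in \cite{HKRW23,LW26}.

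We give up both closure conditions, as well as weak idempotent completeness. What remains is a small additive category $\cC$ with a class $S$ of morphisms, whose finite composites we call \emph{covers}. An \emph{ambient category} of $(\cC,S)$ is a deflation-exact category $\cF$ that contains $\cC$ as a generating subcategory, such that covers and $\cF$-deflations refine each other. We call $S$ a \emph{covering structure} if every morphism in $S$ is the last differential of a complex that is acyclic up to covers, and is the cokernel of the preceding differential; see Definitions~\ref{def:covering} and~\ref{def:ambient}. The deflations of a deflation-exact category form a covering structure, and so do the admissible epimorphisms of a $d$-exact category. Both constructions of \cite{LLS26} have a counterpart for covering structures:
\begin{itemize}
\item The category $\cR(\cC,S)$ consists of the additive sheaves on $\cC$ that have a resolution by objects of $\cC$. These turn out to be the sheaves of type $\FP$.
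\item The category $\LH(\cC,S)$ consists of the objects of a derived category $\Dcat^-(\cC,S)$ that are acyclic up to covers in all non-zero degrees.
\end{itemize}
Our main result is proved in Theorems~\ref{thm:derived} and~\ref{thm:main}.

\begin{introthm}\label{thm:A}
For a class $S$ of morphisms in a small additive category $\cC$ the following are equivalent:
\begin{enumerate}
\item $S$ is a covering structure;
\item $(\cC,S)$ has an ambient category;
\item $(\cC,S)$ has an exact ambient category $\cR$ such that the inclusion of $\cC$ extends, for every ambient category $\cF$, to a fully faithful exact functor $\cF\to\cR$, unique up to unique isomorphism.
\end{enumerate}
In this case $\cR\simeq\cR(\cC,S)\simeq\LH(\cC,S)$, and $\Dcat^-(\cC,S)\to\Dcat^-(\cF)$ is an equivalence for every ambient category $\cF$. If $\cF$ is exact, then $\cF\to\cR$ is fully exact.
\end{introthm}

For the deflations of a weakly idempotent complete exact category this recovers the main theorem of \cite{LLS26}, with a larger class of competitors $\cF$. The equivalence of the three conditions shows that the hypothesis on $S$ cannot be weakened.

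The completion also has a universal property for functors out of it, see Theorem~\ref{thm:free}. In Theorem~\ref{thm:absolute} we use this property to dispense with the class $S$.

\begin{introthm}\label{thm:B}
Every small additive category $\cC$ is a generating subcategory of an exact category $\cR_{\max}$ with the following property: whenever $\cC$ is generating in a deflation-exact category $\cF$, the inclusion of $\cC$ extends to an exact functor $\cF\to\cR_{\max}$, unique up to unique isomorphism.
\end{introthm}

For one-sided exact categories we also obtain the finite versions of the completion. Here \emph{saturated} refers to the strong form of the obscure axiom; an exact category is saturated if and only if it is weakly idempotent complete. The following combines Theorem~\ref{thm:onesided} and Example~\ref{ex:counter}.

\begin{introthm}\label{thm:C}
Let $\cE$ be a saturated small deflation-exact category and $n\geq1$. There are largest deflation-exact categories in which $\cE$ is preresolving, finitely preresolving, and preresolving with resolutions of length at most $n$, respectively. The first two are exact. On the other hand, there is an exact category, not weakly idempotent complete, which has no largest resolving extension.
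\end{introthm}

Thus weak idempotent completeness can be removed from the theorem of \cite{LLS26} only by passing to ambient categories. In the last section we answer a question of \cite{LLS26} on bounded t-structures.

Acyclicity up to covers is modelled on the left Ext-acyclicity of \cite{LLS26}, which goes back to Rump's Ext-kernels. Our tools are classical: Gabriel localization, the Gabriel--Popescu theorem, and the approximation of pseudo-coherent complexes from \cite[Expos\'e~I]{SGA6}. For additive pretopologies in general see \cite{Cou20}. Among related results, Rump constructed a maximal biresolving extension of an idempotent complete exact category \cite{Rum21}. Kvamme axiomatized several classes of generating subcategories of abelian categories \cite{Kva22}, and realized weakly idempotent complete $d$-exact categories as $d$-cluster tilting subcategories \cite{Kva25}. Theorem~\ref{thm:free} is analogous to the universal property of abelian envelopes \cite{BB20}, and Theorem~\ref{thm:B} to the existence of a maximal exact structure \cite{Rum11}.

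\section{Acyclicity and ambient categories}

In this section we fix the terminology and introduce covering structures. Subcategories are full and additive, membership in a subcategory is understood up to isomorphism, and complexes are indexed cohomologically. The categories $\cC$, $\cE$, $\cF$ and $\cG$ are essentially small; this is no restriction after enlarging the universe.

\subsection{Deflation-exact categories}

We follow \cite{HvR20}. A \emph{deflation-exact category} is an additive category $\cF$ with an isomorphism-closed class of kernel-cokernel pairs, the \emph{conflations}, such that their cokernel parts, the \emph{deflations}, satisfy three axioms: every morphism $X\to0$ is a deflation; deflations are closed under composition; and the pullback of a deflation along any morphism exists and is a deflation. The kernel parts are the \emph{inflations}. We call $\cF$ \emph{saturated} if $p$ is a deflation whenever some composite $pt$ is one; this is axiom R3$^+$ of \cite{HvR20}. An exact category is saturated if and only if it is weakly idempotent complete \cite[Proposition~7.6]{Buh10}.

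For a deflation $q\colon B\to A$ and any morphism $f\colon X\to A$,
\begin{equation}\label{eq:sum}
(f\ \ q)\colon X\oplus B\to A\quad\text{is a deflation.}
\end{equation}
Indeed, it is the composite of $\id_X\oplus q$, a pullback of $q$, and $(f\ \ \id_A)$, which is isomorphic to a pullback of $X\to0$.

A subcategory of an abelian category that is closed under kernels of epimorphisms is a saturated deflation-exact category, whose conflations are the short exact sequences with terms in the subcategory. This holds since the pullback of an epimorphism $M\to N$ along $N'\to N$ is the kernel of an epimorphism $M\oplus N'\to N$.

A subcategory $\cC\subseteq\cF$ is \emph{generating} if every object of $\cF$ receives a deflation from an object of $\cC$. It is \emph{preresolving} if it is moreover closed under kernels of deflations, and \emph{resolving} if it is also closed under extensions. A preresolving subcategory is equipped with those conflations of $\cF$ whose terms it contains. An additive functor is \emph{exact} if it preserves conflations. It is \emph{fully exact} if, in addition, it is fully faithful, reflects conflations and has extension-closed essential image. A complex is \emph{$\cF$-acyclic} if it is spliced together from conflations.

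\begin{lemma}\label{lem:extend}
Let $\Phi,\Psi\colon\cF\to\cG$ be exact functors between deflation-exact categories and let $\cC\subseteq\cF$ be generating. Then every natural transformation $\eta\colon\Phi|_\cC\to\Psi|_\cC$ extends uniquely to a natural transformation $\Phi\to\Psi$.
\end{lemma}
\begin{proof}
For $M\in\cF$ choose deflations $\pi\colon B\to M$ and $B'\to\ker\pi$ with $B,B'\in\cC$. Then $\Phi\pi$ is a cokernel of $\Phi B'\to\Phi B$. Hence there is a unique morphism $\eta_M$ with $\eta_M\circ\Phi\pi=\Psi\pi\circ\eta_B$. This proves uniqueness.

Let $a\colon A\to M$ with $A\in\cC$. Pulling back $\pi$ and using that $\cC$ is generating, we find a deflation $q\colon A'\to A$ with $A'\in\cC$ and a morphism $g$ with $aq=\pi g$. Then
\[
\eta_M\circ\Phi a\circ\Phi q=\Psi\pi\circ\eta_B\circ\Phi g=\Psi(aq)\circ\eta_{A'}=\Psi a\circ\eta_A\circ\Phi q\,,
\]
so $\eta_M\circ\Phi a=\Psi a\circ\eta_A$. In particular, $\eta_M$ is the given morphism when $M\in\cC$. For $f\colon M\to N$ we apply this identity to $f\pi$ and cancel $\Phi\pi$ to obtain naturality.
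\end{proof}

\subsection{Covering structures}

Let $S$ be a class of morphisms in an additive category $\cC$. A \emph{cover} is a finite composite of morphisms in $S$; this includes the identity morphisms.

\begin{definition}
A sequence $L\xrightarrow{f}M\xrightarrow{g}N$ in $\cC$ with $gf=0$ is \emph{$S$-acyclic} if for every $a\colon A\to M$ with $ga=0$ there is a cover $q\colon B\to A$ such that $aq$ factors through $f$. An \emph{$S$-resolution} is a complex concentrated in non-positive degrees that is $S$-acyclic in all negative degrees.
\end{definition}

\begin{definition}\label{def:covering}
The class $S$ is a \emph{covering structure} if every $p\colon X^0\to A$ in $S$ is part of a complex
\begin{equation}\label{eq:cover}
\cdots\to X^{-2}\to X^{-1}\xrightarrow{d}X^0\xrightarrow{p}A\to0
\end{equation}
in $\cC$ that is $S$-acyclic at every term, including $A$, and in which $p$ is a cokernel of~$d$.
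\end{definition}

\begin{example}\label{ex:covering}
\begin{enumerate}
\item The deflations of a deflation-exact category $\cF$ form a covering structure: conflations serve as \eqref{eq:cover}, and the pullback axiom gives acyclicity at $A$. We always equip $\cF$ with this structure and omit it from the notation. Following \cite{LLS26}, we call its $S$-resolutions \emph{$\Ext_\cF$-resolutions}.
\item The admissible epimorphisms of a $d$-exact category in the sense of \cite{Jas16} form a covering structure. Here the admissible $d$-exact sequences serve as \eqref{eq:cover}, and the $d$-pullback axiom gives acyclicity at $A$.
\item Any union of covering structures on $\cC$ is a covering structure, as enlarging $S$ preserves $S$-acyclicity.
\end{enumerate}
\end{example}

\begin{definition}\label{def:ambient}
Let $S$ be any class of morphisms in $\cC$. An \emph{ambient category} of $(\cC,S)$ is a deflation-exact category $\cF$ containing $\cC$ as a generating subcategory, such that for every morphism $p$ in $\cC$
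\[
\text{some cover factors through $p$}\iff\text{some $\cF$-deflation factors through $p$.}
\]
\end{definition}

\begin{example}\label{ex:ambient}
Let $\cC\subseteq\cF$ be any generating subcategory and let $S$ be the class of $\cF$-deflations between objects of $\cC$. Then $\cF$ is an ambient category of $(\cC,S)$, because every $\cF$-deflation onto an object of $\cC$ can be precomposed with one starting in $\cC$. In particular, $\cF$ is an ambient category of each of its preresolving subcategories.
\end{example}

\section{In the functor category}

We embed $\cC$ into a category of sheaves and characterize the sheaves with a resolution without reference to $\cC$. It is this characterization that makes the completion independent of the generating subcategory.

We write $\Mod\cC$ for the category of additive functors $\cC^{\mathrm{op}}\to\mathsf{Ab}$ and $\Yo$ for the Yoneda embedding. For $x\in M(A)$ and $f\colon B\to A$ we abbreviate $M(f)(x)$ to $xf$. Two classical results will be used.

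Let $\cT\subseteq\Mod\cC$ be a localizing subcategory. A module $M$ is \emph{$\cT$-closed} if $\Hom(T,M)=0=\Ext^1(T,M)$ for all $T\in\cT$. By \cite[Chapitre~III]{Gab62}, the $\cT$-closed modules form a Grothendieck category equivalent to $\Mod\cC/\cT$, and their inclusion has an exact left adjoint with kernel $\cT$.

Conversely, suppose the objects of a small subcategory $\cC$ of a Grothendieck category $\cB$ form a set of generators. By the Gabriel--Popescu theorem \cite{Mit81}, the functor $\cB\to\Mod\cC$, $M\mapsto\Hom(-,M)|_\cC$, is fully faithful and has an exact left adjoint $t$. It identifies $\cB$ with the $(\ker t)$-closed modules.

\subsection{Sheaves}

Let $S$ be a covering structure on $\cC$, and fix a complex \eqref{eq:cover} for each $p\in S$. Let $\Eff(\cC,S)$ be the subcategory of modules in which every element is annihilated by a cover. Since covers are closed under composition, this is a localizing subcategory. It contains the cohomology modules of the image of \eqref{eq:cover} under $\Yo$.

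A module $M$ is a \emph{sheaf} if
\[
0\to M(A)\to M(X^0)\to M(X^{-1})
\]
is exact for every $p\in S$. We denote the category of sheaves by $\Sh(\cC,S)$.

\begin{proposition}\label{prop:sheaves}
A module is a sheaf if and only if it is $\Eff(\cC,S)$-closed. Hence $\cA=\Sh(\cC,S)$ is a Grothendieck category equivalent to $\Mod\cC/\Eff(\cC,S)$. Moreover:
\begin{enumerate}
\item The functor $\Yo$ identifies $\cC$ with a subcategory of $\cA$ whose objects form a set of generators. Kernels and filtered colimits in $\cA$ are computed pointwise.
\item A sequence $L\xrightarrow{f}M\xrightarrow{g}N$ in $\cA$ with $gf=0$ is exact if and only if for every $a\colon A\to M$ with $A\in\cC$ and $ga=0$ there is a cover $q$ such that $aq$ factors through $f$.
\item A sequence in $\cC$ is exact in $\cA$ if and only if it is $S$-acyclic. A morphism in $\cC$ is an epimorphism in $\cA$ if and only if some cover factors through it.
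\end{enumerate}
\end{proposition}
\begin{proof}
The complex \eqref{eq:cover} becomes exact in $\Mod\cC/\Eff(\cC,S)$, so closed modules are sheaves.

Let $M$ be a sheaf and $I$ its injective envelope in $\Mod\cC$. No non-zero element of $M$ is annihilated by a cover. Hence $M$, and therefore $I$, has no non-zero submodule in $\Eff(\cC,S)$. For $p\in S$ we get $\Hom(\coker\Yo p,I)=0$, which means that $I(p)$ is injective. Now let $x\in I(A)$ with $xp\in M(X^0)$. As $xpd=0$, there is $x'\in M(A)$ with $x'p=xp$, and so $x=x'\in M(A)$. Thus $(I/M)(p)$ is injective for all $p\in S$, and $\Hom(T,I/M)=0$ for all $T\in\Eff(\cC,S)$. Since $\Ext^1(T,M)$ is a quotient of this group, $M$ is closed.

Representable modules are sheaves because $p$ is a cokernel of $d$, and the sheaf condition passes to kernels and filtered colimits. This gives (1). A sequence of sheaves is exact in $\cA$ if and only if its cohomology in $\Mod\cC$ lies in $\Eff(\cC,S)$, which is (2). The first part of (3) is a special case. It shows that the morphisms in $S$, and hence all covers, are epimorphisms in $\cA$. The second part follows from this and from (2) with $N=0$ and $a=\id$.
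\end{proof}

In particular, for a deflation-exact category $\cF$ the embedding $\cF\to\Sh(\cF)$ is exact. If $\cF$ is exact, then $\Sh(\cF)$ is the category of left exact functors, and the embedding is fully exact by the Gabriel--Quillen theorem \cite[Theorem~A.1]{Buh10}.

\subsection{Sheaves with a resolution}

Let $\cA$ be a Grothendieck category. A right bounded complex $Y$ over $\cA$ is \emph{of type $\FP$} if the functors
\[
\Hom_{\Dcat^-(\cA)}(Y,\Sigma^n-)\colon\cA\to\mathsf{Ab}\,,\qquad n\in\mathbb{Z}\,,
\]
preserve filtered colimits. By the five lemma these complexes form a thick subcategory of $\Dcat^-(\cA)$. So the objects of $\cA$ of type $\FP$ are closed under extensions, kernels of epimorphisms, cokernels of monomorphisms and direct summands; compare \cite[Proposition~3.3]{Gil15}.

We return to $\cA=\Sh(\cC,S)$. Call a sheaf $J$ \emph{$S$-injective} if $\Hom(X,J)$ is exact for every right bounded $S$-acyclic complex $X$ over $\cC$. By Proposition~\ref{prop:sheaves}, injective objects of $\cA$ are $S$-injective, and so are filtered colimits of $S$-injective sheaves.

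\begin{lemma}\label{lem:acyclic}
If $J$ is $S$-injective, then $\Ext^i_\cA(A,J)=0$ for all $A\in\cC$ and $i>0$.
\end{lemma}
\begin{proof}
Choose an exact sequence $0\to J\to I\to J'\to0$ in $\cA$ with $I$ injective. We claim that $I(A)\to J'(A)$ is surjective. Let $x\in J'(A)$. By Proposition~\ref{prop:sheaves}(2), $xq$ lifts to $I$ for some cover $q$. By induction on the number of factors of $q$ we may assume $q=p\in S$.

Let $y\in I(X^0)$ be a lift of $xp$. Then $yd$ lies in $J(X^{-1})$ and is a cocycle. As $J$ is $S$-injective, $yd=jd$ for some $j\in J(X^0)$. Since $I$ is a sheaf, $y-j=zp$ for some $z\in I(A)$. The image of $z$ in $J'(A)$ is $x$, because $J'(p)$ is injective. This proves the claim.

It follows that $\Ext^1_\cA(A,J)=0$. It also follows that
\[
0\to\Hom(X,J)\to\Hom(X,I)\to\Hom(X,J')\to0
\]
is exact for every complex $X$ over $\cC$, so $J'$ is $S$-injective. We conclude by dimension shifting.
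\end{proof}

For exact categories the next result is known; see \cite{Pos23}.

\begin{proposition}\label{prop:fp}
The objects of $\cC$ are of type $\FP$ in $\Sh(\cC,S)$.
\end{proposition}
\begin{proof}
Let $(N_\lambda)$ be a filtered diagram of sheaves. A Grothendieck category has functorial embeddings into injective objects, so there is a diagram of injective resolutions $N_\lambda\to I_\lambda$. Then $\varinjlim I_\lambda$ is a resolution of $\varinjlim N_\lambda$ by $S$-injective sheaves. For $A\in\cC$, Lemma~\ref{lem:acyclic} yields
\[
\Ext^n_\cA(A,\varinjlim N_\lambda)=H^n\Hom(A,\varinjlim I_\lambda)=\varinjlim H^n\Hom(A,I_\lambda)=\varinjlim\Ext^n_\cA(A,N_\lambda)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\cA$ be a Grothendieck category and $\cC\subseteq\cA$ a subcategory whose objects form a set of generators of type $\FP$. Let $Y$ be a right bounded complex over $\cA$ with $H^i(Y)=0$ for $i>m$. Then $Y$ is of type $\FP$ if and only if there is a quasi-isomorphism $W\to Y$ with $W$ a complex over $\cC$ concentrated in degrees $\leq m$.
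\end{lemma}
\begin{proof}
Bounded complexes over $\cC$ are of type $\FP$. For a right bounded complex $W$ over $\cC$, the functor $\Hom(W,\Sigma^n-)$ on $\cA$ does not change when $W$ is replaced by its brutal truncation $W^{\geq-n-1}$. Hence $W$ is of type $\FP$.

Conversely, let $Y$ be of type $\FP$. Suppose we have a chain map $W^{>j}\to Y$, where $W^{>j}$ is a complex over $\cC$ in degrees $j+1,\dots,m$, whose cone $V$ has no cohomology in degrees $>j$. For $j=m$ we take the zero complex. The complex $V$ is of type $\FP$, so the functor $\Hom(H^j(V),-)\cong\Hom(V,\Sigma^{-j}-)$ preserves filtered colimits. The object of cocycles $Z^j(V)$ is the directed union of the images of morphisms from objects of $\cC$. Therefore one such morphism $W^j\to Z^j(V)$ induces an epimorphism onto $H^j(V)$. Its two components with respect to $V^j=W^{j+1}\oplus Y^j$ extend, up to sign, the complex and the chain map to degree $j$. The new cone has no cohomology in degrees $\geq j$. Descending induction on $j$ produces $W\to Y$.
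\end{proof}

\begin{definition}
For a covering structure $S$ on $\cC$ we denote by $\cR(\cC,S)$ the subcategory of $\Sh(\cC,S)$ of sheaves that have a resolution by objects of $\cC$. These are the cokernels of the differentials $d_X^{-1}$ of $S$-resolutions $X$.
\end{definition}

\begin{corollary}\label{cor:thick}
The category $\cR(\cC,S)$ consists of the sheaves of type $\FP$. It is closed in $\Sh(\cC,S)$ under extensions, kernels of epimorphisms and direct summands, and so it is an idempotent complete exact category.\qed
\end{corollary}

\subsection{For ambient categories}

The following is a form of the comparison lemma of sheaf theory; compare \cite{Low04}.

\begin{proposition}\label{prop:comparison}
Let $S$ be any class of morphisms in $\cC$ and let $\cF$ be an ambient category of $(\cC,S)$. Then $S$ is a covering structure, and restriction gives equivalences
\[
\Sh(\cF)\to\Sh(\cC,S)\quad\text{and}\quad\cR(\cF)\to\cR(\cC,S)\,.
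\]
\end{proposition}
\begin{proof}
Set $\cB=\Sh(\cF)$. Since $\cF$-deflations are epimorphisms in $\cB$, the objects of $\cC$ form a set of generators of $\cB$. They are of type $\FP$ by Proposition~\ref{prop:fp} for $\cF$. By Proposition~\ref{prop:sheaves}(3) for $\cF$ and Definition~\ref{def:ambient}, a morphism in $\cC$ is an epimorphism in $\cB$ if and only if some cover factors through it.

\smallskip
\noindent\emph{Step 1. The class $S$ is a covering structure.}
Let $L\xrightarrow{f}M\xrightarrow{g}N$ be a sequence in $\cC$ that is exact in $\cB$, and let $a\colon A\to M$ in $\cC$ satisfy $ga=0$. There is an $\cF$-deflation $q\colon B\to A$ such that $aq$ factors through $f$, and we may assume $B\in\cC$. As some cover factors through $q$, the sequence is $S$-acyclic.

Any $p\in S$ is an epimorphism in $\cB$. Its kernel is of type $\FP$, so it has a resolution by objects of $\cC$ by Lemma~\ref{lem:approx}. This yields a complex \eqref{eq:cover} that is exact in $\cB$, and hence $S$-acyclic. In it $p$ is a cokernel of $d$ in $\cB$, and therefore in $\cC$.

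\smallskip
\noindent\emph{Step 2. Restriction is an equivalence.}
Let $t\colon\Mod\cC\to\cB$ be the exact left adjoint of restriction given by the Gabriel--Popescu theorem. It suffices to show $\ker t=\Eff(\cC,S)$. Both subcategories are localizing, so we only have to compare their cyclic modules $\Yo A/U$.

The object $t(\Yo A/U)$ is the quotient of $A$ by the directed union of the images of the morphisms in $U$. As $A$ is finitely presented in $\cB$, it vanishes if and only if $U$ contains an epimorphism of $\cB$, that is, if and only if $U$ contains a cover. If $U$ contains a cover $q$, then $\Yo A/U$ is a quotient of $\coker\Yo q$, which lies in $\Eff(\cC,S)$ by Step~1 and Proposition~\ref{prop:sheaves}. Conversely, if $\Yo A/U\in\Eff(\cC,S)$, then a cover annihilating the class of $\id_A$ lies in $U$.

The second equivalence now follows from Corollary~\ref{cor:thick}.
\end{proof}

\section{In the derived category}

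We next describe $\cR(\cC,S)$ by complexes over $\cC$. Let $S$ be a covering structure and $\cA=\Sh(\cC,S)$. The right bounded $S$-acyclic complexes form a thick subcategory of the homotopy category $\Kcat^-(\cC)$, namely the kernel of $\Kcat^-(\cC)\to\Dcat^-(\cA)$.

\begin{definition}
We denote by $\Dcat^-(\cC,S)$ the Verdier quotient of $\Kcat^-(\cC)$ by the $S$-acyclic complexes, and by $\LH(\cC,S)$ its subcategory of complexes that are $S$-acyclic in all non-zero degrees. A \emph{conflation} in $\LH(\cC,S)$ is a sequence that extends to an exact triangle.
\end{definition}

For a deflation-exact category $\cF$ one usually defines $\Dcat^-(\cF)$ by dividing out the thick closure of the $\cF$-acyclic complexes. These complexes are exact in $\Sh(\cF)$, so the next lemma shows that the two definitions agree.

\begin{lemma}
Let $\cF$ be deflation-exact. A right bounded complex $X$ over $\cF$ that is exact in $\Sh(\cF)$ is a retract of a right bounded $\cF$-acyclic complex.
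\end{lemma}
\begin{proof}
Let $Z^n\in\Sh(\cF)$ be the cocycles of $X$. By descending induction we construct conflations $K^n\to N^n\to K^{n+1}$ in $\cF$ of which the short exact sequences $Z^n\to X^n\xrightarrow{e}Z^{n+1}$ are retracts, compatibly in $n$. For $n\gg0$ all objects are zero.

Suppose we are given $u\colon Z^{n+1}\to K^{n+1}$ and $v\colon K^{n+1}\to Z^{n+1}$ with $vu=\id$. By Proposition~\ref{prop:sheaves}(2) there are a deflation $q\colon B\to K^{n+1}$ and a morphism $s\colon B\to X^n$ with $vq=es$. Set $N^n=X^n\oplus B$. By \eqref{eq:sum}, the morphism $(ue\ \ q)\colon N^n\to K^{n+1}$ is a deflation; let $K^n$ be its kernel. The inclusion $X^n\to N^n$ lies over $u$, and its retraction $(\id\ \ s)$ lies over $v$. They exhibit $Z^n$ as a retract of $K^n$. Splicing the conflations gives the desired complex.
\end{proof}

\begin{theorem}\label{thm:derived}
Let $S$ be a covering structure on $\cC$ and $\cA=\Sh(\cC,S)$.
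\begin{enumerate}
\item The functor $\Dcat^-(\cC,S)\to\Dcat^-(\cA)$ is fully faithful, and its essential image consists of the complexes of type $\FP$.
\item The functor $H^0\colon\LH(\cC,S)\to\cR(\cC,S)$ is an equivalence that preserves and reflects conflations. Every object of $\LH(\cC,S)$ is isomorphic to an $S$-resolution.
\item For every ambient category $\cF$, the functor $\Dcat^-(\cC,S)\to\Dcat^-(\cF)$ is a triangle equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Y\to X$ be a quasi-isomorphism in $\Kcat^-(\cA)$ with $X\in\Kcat^-(\cC)$. Then $Y$ is of type $\FP$, so Lemma~\ref{lem:approx} provides a quasi-isomorphism $W\to Y$ with $W\in\Kcat^-(\cC)$. By the calculus of fractions the functor in (1) is fully faithful. The same lemma identifies its essential image.

Under this functor $\LH(\cC,S)$ corresponds to the complexes of type $\FP$ with cohomology concentrated in degree zero, and hence to $\cR(\cC,S)$. A sequence in $\cA$ is short exact if and only if it extends to an exact triangle in $\Dcat^-(\cA)$. This proves (2).

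By (1) and Proposition~\ref{prop:comparison}, both categories in (3) are identified with the complexes of type $\FP$ over $\Sh(\cF)\simeq\cA$.
\end{proof}

\section{The resolving completion}

We now establish the universal properties of $\cR(\cC,S)$. The first concerns functors into it, the second functors out of it.

\subsection{The largest ambient category}

\begin{lemma}\label{lem:sub}
Let $S$ be a covering structure on $\cC$. Every subcategory $\cG\subseteq\cR(\cC,S)$ that contains $\cC$ and is closed under kernels of epimorphisms of sheaves is a saturated ambient category of $(\cC,S)$.
\end{lemma}
\begin{proof}
The category $\cG$ is saturated deflation-exact, and its deflations are the epimorphisms of sheaves between its objects. Every object of $\cG$ is a quotient of an object of $\cC$. Some $\cG$-deflation factors through a morphism $p$ of $\cC$ if and only if $p$ is an epimorphism of sheaves. Now apply Proposition~\ref{prop:sheaves}(3).
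\end{proof}

\begin{theorem}\label{thm:main}
The pair $(\cC,S)$ has an ambient category if and only if $S$ is a covering structure. In this case $\cR(\cC,S)$ is an exact ambient category, and for every ambient category $\cF$ the assignment $M\mapsto\Hom_\cF(-,M)|_\cC$ defines a fully faithful exact functor
\[
\cF\to\cR(\cC,S)\,.
\]
Up to a unique isomorphism compatible with the inclusions of $\cC$, it is the only exact functor extending $\cC\to\cR(\cC,S)$. It is fully exact when $\cF$ is exact.
\end{theorem}
\begin{proof}
If an ambient category exists, then $S$ is a covering structure by Proposition~\ref{prop:comparison}. Conversely, for a covering structure, $\cR(\cC,S)$ is an exact ambient category by Corollary~\ref{cor:thick} and Lemma~\ref{lem:sub}.

The functor in the statement is the composite of the exact embedding $\cF\to\cR(\cF)$ and the equivalence $\cR(\cF)\to\cR(\cC,S)$ of Proposition~\ref{prop:comparison}. If $\cF$ is exact, the former is fully exact by the Gabriel--Quillen theorem. Uniqueness follows from Lemma~\ref{lem:extend}.
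\end{proof}

We call $\cR(\cC,S)$ the \emph{resolving completion} of $(\cC,S)$. By Lemma~\ref{lem:extend}, the universal property determines it up to exact equivalence. Together with Theorem~\ref{thm:derived} this proves Theorem~\ref{thm:A}. The completion also classifies the saturated ambient categories.

\begin{corollary}\label{cor:classify}
Taking essential images in $\cR(\cC,S)$ gives a bijection between
\begin{enumerate}
\item the saturated ambient categories of $(\cC,S)$, up to exact equivalence under $\cC$, and
\item the isomorphism-closed subcategories of $\cR(\cC,S)$ that contain $\cC$ and are closed under kernels of deflations.
\end{enumerate}
The exact ambient categories correspond to the extension-closed subcategories. In particular, there is also a smallest weakly idempotent complete exact ambient category.
\end{corollary}
\begin{proof}
Let $\cF$ be a saturated ambient category. If a morphism of $\cF$ is an epimorphism in $\Sh(\cF)\simeq\Sh(\cC,S)$, then a deflation factors through it, so it is a deflation. Hence the image of $\cF$ is as in (2), and it determines the conflations of $\cF$. The inverse assignment is given by Lemma~\ref{lem:sub}. An extension-closed subcategory is exact, and the converse holds by Theorem~\ref{thm:main}. For the last claim, intersect all extension-closed subcategories as in (2).
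\end{proof}

\subsection{Complete categories}

A deflation-exact category $\cG$ is \emph{complete} if the embedding $\cG\to\cR(\cG)$ is essentially surjective and reflects conflations.

\begin{lemma}\label{lem:complete}
A deflation-exact category $\cG$ is complete if and only if, for every $\Ext_\cG$-resolution $X$, the differential $d_X^{-1}$ is a deflation followed by an inflation. Abelian categories and the categories $\cR(\cC,S)$ are complete.
\end{lemma}
\begin{proof}
The kernel, image and cokernel of $d_X^{-1}$ in $\Sh(\cG)$ lie in $\cR(\cG)$. This gives the factorization when $\cG$ is complete. Conversely, if the factorizations exist, then every object of $\cR(\cG)$ is the cokernel of an inflation and lies in $\cG$. Let $L\to M\to N$ be a conflation in $\cR(\cG)$. The two-term complex $L\to M$ is an $\Ext_\cG$-resolution. The deflation in its factorization is monic, hence invertible. So $L\to M$ is an inflation of $\cG$ with cokernel $N$.

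Abelian categories clearly satisfy the criterion. For $\cG=\cR(\cC,S)$, apply Proposition~\ref{prop:comparison} to the ambient category $\cG$.
\end{proof}

By Proposition~\ref{prop:comparison}, any complete ambient category of $(\cC,S)$ is its resolving completion. The next result says that $\cR(\cC,S)$ is the free complete category on $(\cC,S)$.

\begin{theorem}\label{thm:free}
Let $S$ be a covering structure on $\cC$ and let $\cG$ be complete. Restriction is an equivalence from the category of exact functors $\cR(\cC,S)\to\cG$ to the category of additive functors $\cC\to\cG$ that send $S$-resolutions to $\Ext_\cG$-resolutions.
\end{theorem}
\begin{proof}
An $S$-resolution is spliced together from conflations in $\cR(\cC,S)$, so an exact functor sends it to an $\Ext_\cG$-resolution. Restriction is fully faithful by Lemma~\ref{lem:extend}.

Set $\cA=\Sh(\cC,S)$ and $\cB=\Sh(\cG)$, and let $\Phi\colon\cC\to\cG$ preserve resolutions. A right bounded $S$-acyclic complex becomes an $S$-resolution after shifting it into negative degrees. Hence $\Phi$ sends it to an exact complex over $\cB$. It follows that $\Phi^*N=\Hom_\cB(\Phi-,N)$ is a sheaf for every $N\in\cB$, and that it is $S$-injective when $N$ is injective. The functor $\Phi^*\colon\cB\to\Mod\cC$ has a left adjoint, the left Kan extension of $\Phi$. Its restriction $L\colon\cA\to\cB$ is left adjoint to $\Phi^*\colon\cB\to\cA$. So $L$ is right exact and $L|_\cC\cong\Phi$.

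Let $M\in\cR(\cC,S)$ have the $S$-resolution $X$. Then $\Phi X$ is a resolution of $LM$, so $LM\in\cR(\cG)$. For injective $I\in\cB$, Lemma~\ref{lem:acyclic} gives
\[
\Ext^1_\cA(M,\Phi^*I)=H^1\Hom(X,\Phi^*I)=H^1\Hom(\Phi X,I)=0\,.
\]
Therefore $\Hom(L-,I)\cong\Hom(-,\Phi^*I)$ sends conflations of $\cR(\cC,S)$ to short exact sequences. As this holds for all injective $I$, the functor $L$ restricts to an exact functor $\cR(\cC,S)\to\cR(\cG)\simeq\cG$ extending $\Phi$.
\end{proof}

\subsection{The maximal covering structure}

By Example~\ref{ex:covering}(3), every additive category $\cC$ has a largest covering structure $S_{\max}$.

\begin{theorem}\label{thm:absolute}
The exact category $\cR_{\max}=\cR(\cC,S_{\max})$ has the property stated in Theorem~\ref{thm:B}.
\end{theorem}
\begin{proof}
The subcategory $\cC$ is generating in $\cR_{\max}$ by Theorem~\ref{thm:main}. Let $\cC$ be generating in $\cF$, and let $S$ be the class of $\cF$-deflations between objects of $\cC$. By Example~\ref{ex:ambient} and Theorem~\ref{thm:main}, $S$ is a covering structure and there is an exact functor $\cF\to\cR(\cC,S)$ under $\cC$. As $S\subseteq S_{\max}$, every $S$-resolution is an $S_{\max}$-resolution, and hence an $\Ext$-resolution in the complete category $\cR_{\max}$. By Theorem~\ref{thm:free} the inclusion of $\cC$ extends to an exact functor $\cR(\cC,S)\to\cR_{\max}$. The composite is the desired functor, and it is unique by Lemma~\ref{lem:extend}.
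\end{proof}

\begin{example}
Let $R$ be a commutative noetherian ring and $\cC=\proj R$. The finitely generated modules $T$ with $\Hom_R(T,R)=0=\Ext^1_R(T,R)$ are those of grade at least $2$. They form a Serre subcategory $\cT$ of $\fgmod R$, since the grade depends only on the support. We claim
\[
\cR_{\max}\simeq\fgmod R/\cT\,.
\]
As $R$ is $\cT$-closed, $\cC$ is a generating subcategory of this abelian category. So the quotient is the resolving completion for the covering structure $S$ of morphisms with cokernel in $\cT$. If $p$ lies in any covering structure on $\cC$, then $\coker p\in\cT$ by Proposition~\ref{prop:sheaves}, because $R$ is a sheaf. Hence $S=S_{\max}$.

For $R=k[x,y,z]$ the cover $(x\ \ y\ \ z)\colon R^3\to R$ has no kernel in $\cC$. So $S_{\max}$ does not come from a deflation-exact structure on $\cC$.
\end{example}

\section{The \texorpdfstring{$n$}{n}-resolving completion}

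We specialize to a deflation-exact category $\cE$ and bound the length of the resolutions. For exact categories this is done in \cite[Section~6]{LLS26}.

For $n\geq0$ let $\cR^n(\cE)$ be the subcategory of $\cA=\Sh(\cE)$ of sheaves that have a resolution $X$ by objects of $\cE$ with $X^i=0$ for $i<-n$. We write $\cR^b(\cE)$ for the union of these subcategories, and $\cR^\infty(\cE)=\cR(\cE)$.

\begin{lemma}\label{lem:syzygy}
Let $n\geq1$, $M\in\cR^n(\cE)$, and let $f\colon N\to M$ be an epimorphism in $\cA$. There is an exact sequence $0\to M_1\to B\to M\to0$ with $B\in\cE$ and $M_1\in\cR^{n-1}(\cE)$ such that $B\to M$ factors through $f$. One can choose $B$ in any given generating subcategory of $\cE$.
\end{lemma}
\begin{proof}
Let $X$ be a resolution of $M$ of length at most $n$, with augmentation $\pi\colon X^0\to M$. By Proposition~\ref{prop:sheaves}(2) there is a deflation $q\colon B\to X^0$, with $B$ in the given subcategory, such that $\pi q$ factors through $f$. Then $M_1=\ker(\pi q)$ is the preimage of $\im d_X^{-1}$ under $q$. Let $P\in\cE$ be the pullback of $q$ and $d_X^{-1}$. The induced morphism $P\to M_1$ is a pullback of $X^{-1}\to\im d_X^{-1}$, so it is an epimorphism with kernel $\ker d_X^{-1}$. Hence $\cdots\to X^{-2}\to P$ is a resolution of $M_1$ of length at most $n-1$.
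\end{proof}

\begin{proposition}\label{prop:finite}
Let $\cE$ be a deflation-exact category.
\begin{enumerate}
\item For $n\geq1$ the subcategory $\cR^n(\cE)$ is closed under kernels of epimorphisms.
\item For $n\geq0$ an extension of two objects of $\cR^n(\cE)$ lies in $\cR^{n+1}(\cE)$. It lies in $\cR^n(\cE)$ when $\cE$ is exact.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $f\colon M\to N$ be a morphism in $\cR^n(\cE)$ and $Y$ a resolution of $N$ of length at most $n$. Then $f$ lifts to a chain map $X\to Y$ for some resolution $X$ of $M$ of length at most $n$. This is trivial for $n=0$. For $n\geq1$, apply Lemma~\ref{lem:syzygy} to $M\times_NY^0\to M$, and apply the induction hypothesis to the induced morphism $M_1\to\im d_Y^{-1}$.

Now let $f$ be an epimorphism. The complex $V=\Sigma^{-1}\cone(X\to Y)$ is concentrated in degrees $-n,\dots,1$, and its only cohomology is $\ker f$ in degree zero. So $p=d_V^0$ is an epimorphism in $\cA$, and some composite $ps\colon B\to V^1$ is a deflation. Let $Z$ be the kernel of $p$ in $\cA$. By \eqref{eq:sum} the morphism $(p\ \ ps)$ is a deflation. Its kernel is isomorphic to $Z\oplus B$, which therefore lies in $\cE$. The complex
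\[
\cdots\to V^{-2}\to V^{-1}\oplus B\xrightarrow{d_V^{-1}\oplus\,\id_B}Z\oplus B
\]
is a resolution of $\ker f$ of length at most $n$.

(2) Let $0\to M'\to M\to M''\to0$ be exact with $M',M''\in\cR^n(\cE)$. Suppose $n=0$. Choose a deflation $q\colon B\to M''$ that lifts to $M$. Then $M'\oplus B\to M$ is an epimorphism with kernel isomorphic to $\ker q\in\cE$, so $M\in\cR^1(\cE)$. If $\cE$ is exact, then $M\in\cE$ by the Gabriel--Quillen theorem.

For $n\geq1$, Lemma~\ref{lem:syzygy} gives epimorphisms $B'\to M'$ and $B''\to M''$ from objects of $\cE$, with kernels in $\cR^{n-1}(\cE)$, such that the second lifts to $M$. The kernel of the epimorphism $B'\oplus B''\to M$ is an extension of these two kernels, and we conclude by induction.
\end{proof}

An ambient category $\cF$ of $(\cC,S)$ is \emph{of type $n$} if each of its objects has an $\cF$-acyclic resolution of length at most $n$ by objects of $\cC$. It is \emph{of type $b$} if each object has a finite such resolution. Every ambient category is \emph{of type $\infty$}.

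\begin{theorem}\label{thm:onesided}
Let $\cE$ be a deflation-exact category and $*\in\{1,2,\dots\}\cup\{b,\infty\}$.
\begin{enumerate}
\item The category $\cR^*(\cE)$ is a saturated ambient category of $\cE$ of type $*$. For every ambient category $\cF$ of type $*$, the embedding of Theorem~\ref{thm:main} takes values in $\cR^*(\cE)$.
\item The category $\cR^*(\cE)$ is exact if $*\in\{b,\infty\}$ or if $\cE$ is exact.
\item The category $\cE$, with its given conflations, is preresolving in $\cR^*(\cE)$ if and only if it is saturated.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:finite}, Corollary~\ref{cor:thick} and Lemma~\ref{lem:sub}, the category $\cR^*(\cE)$ is a saturated ambient category, and it is extension-closed in the cases listed in (2). It is of type $*$ because it contains the syzygies of the defining resolutions. An exact functor preserves acyclic resolutions, which completes the proof of (1) and (2).

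If $\cE$ is saturated, then it is preresolving by Corollary~\ref{cor:classify}. Conversely, a preresolving subcategory of a saturated category is saturated.
\end{proof}

By Example~\ref{ex:ambient} this proves the first part of Theorem~\ref{thm:C}. For saturated $\cE$ and $n\geq1$, \cite[Theorems~3.11 and~4.1]{HvR20} now yield triangle equivalences
\[
\Dcat^b(\cE)\simeq\Dcat^b(\cR^b(\cE))\quad\text{and}\quad\Dcat(\cE)\simeq\Dcat(\cR^n(\cE))\,.
\]
For a weakly idempotent complete exact category, $\cE$ is resolving in $\cR^*(\cE)$, and we recover the completions of \cite{LLS26}. Without weak idempotent completeness there need not be a largest \emph{resolving} extension. This hypothesis is made in the introduction of \cite{LLS26}, and the following example shows that it is also needed in Section~6 there.

\begin{example}\label{ex:counter}
Let $k$ be a field and $\cV=\fgmod(k\times k)$. For a submonoid of $\mathbb{N}^2$, the objects with dimension vector in the submonoid form an extension-closed subcategory of $\cV$. Let $\cE$, $\cF_1$ and $\cF_2$ be the exact categories given by
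\[
\{(n,n)\mid n\neq1\}\,,\qquad\mathbb{N}^2\setminus\{(0,1),(1,1)\}\,,\qquad\mathbb{N}^2\setminus\{(1,0),(1,1)\}\,,
\]
respectively. Then $\cE$ is resolving in $\cF_1$ and $\cF_2$. Indeed, an object of dimension $(a,b)$ is a summand of one of dimension $(n,n)$ for $n\geq\max(a,b)+2$, with complement in $\cF_i$. Moreover, the objects of $\cF_i$ with diagonal dimension vector are those of $\cE$.

Suppose $\cE$ is preresolving in a deflation-exact category $\cG$, and there are exact functors $\cF_i\to\cG$ extending the inclusion of $\cE$. The abelian category $\cV$ is an ambient category of $\cE$, so it is its resolving completion. By Theorem~\ref{thm:main}, $\cG$ embeds into $\cV$ and the composites $\cF_i\to\cG\to\cV$ are isomorphic to the inclusions. Thus $\cG$ contains objects of dimensions $(1,0)$ and $(0,1)$, and hence an object $P$ of dimension $(1,1)$. For $A$ of dimension $(2,2)$, the projection $P\oplus A\to A$ is a $\cG$-deflation between objects of $\cE$ with kernel $P\notin\cE$. This is a contradiction.
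\end{example}

For general covering structures we have the following conditional result.

\begin{corollary}\label{cor:typeb}
If $(\cC,S)$ has an ambient category of type $b$, then the sheaves with a finite resolution by objects of $\cC$ form the largest one, and it is exact.
\end{corollary}
\begin{proof}
Let $\cF$ be of type $b$ and identify $\Sh(\cF)$ with $\Sh(\cC,S)$. By Lemma~\ref{lem:syzygy} and induction on $n$, every object of $\cR^n(\cF)$ has a finite resolution by objects of $\cC$. So the category in the statement is $\cR^b(\cF)$. It is exact by Theorem~\ref{thm:onesided} and ambient by Lemma~\ref{lem:sub}. It is of type $b$, contains $\cF$, and does not depend on $\cF$.
\end{proof}

We do not know whether the evident necessary condition for the hypothesis of Corollary~\ref{cor:typeb} is sufficient.

\begin{question}
Let $S$ be a covering structure such that every morphism through which a cover factors is the last differential of a bounded $S$-acyclic complex. Does $(\cC,S)$ have an ambient category of type $b$?
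\end{question}

\section{Maximally non-negative subcategories}

A subcategory $\cH$ of a triangulated category is \emph{maximally non-negative} if it is maximal subject to $\Hom(\cH,\Sigma^{<0}\cH)=0$. The heart of a bounded t-structure has this property. By \cite[Section~3.3]{LLS26}, a weakly idempotent complete exact category $\cE$ is maximally non-negative in $\Dcat^b(\cE)$ if and only if all monomorphisms are inflations and all epimorphisms are deflations. It is asked there whether $\Dcat^b(\cE)$ has a bounded t-structure when such a category $\cE$ is not abelian.

Both answers occur. The two facts behind this are known, see \cite{HJY13} for the first and \cite{MOS09} for linear complexes; we include direct arguments.

\begin{proposition}
Let $\Lambda=k[T]/(T^2)$ with $\deg T=1$. Let $\cE$ and $\cE^{\mathrm{gr}}$ be the split exact categories of finitely generated projective, respectively graded projective, $\Lambda$-modules. Both are non-abelian and maximally non-negative in their bounded derived categories. Moreover:
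\begin{enumerate}
\item $\Dcat^b(\cE)$ has no abelian maximally non-negative subcategory, and hence no bounded t-structure;
\item $\Dcat^b(\cE^{\mathrm{gr}})$ has a bounded t-structure.
\end{enumerate}
\end{proposition}
\begin{proof}
In both categories monomorphisms are injective maps, so they split as $\Lambda$ is self-injective. Epimorphisms split by the duality $\Hom_\Lambda(-,\Lambda)$. Thus the criterion above applies. If one of the categories were abelian, each of its morphisms $f$ would satisfy $f=fgf$ for some $g$, which fails for multiplication by $T$. The derived categories are the homotopy categories, and every object is represented by a complex whose differentials have entries in the ideal $(T)$.

(1) Let $X$ be such a complex, with lowest non-zero degree $a$ and highest non-zero degree $b>a$. A non-zero morphism $X^b\to X^a$ with entries in $(T)$ defines a chain map $X\to\Sigma^{a-b}X$. It is not null-homotopic since $X^{b+1}=0=X^{a-1}$. So a subcategory $\cH$ with $\Hom(\cH,\Sigma^{<0}\cH)=0$ consists of stalk complexes, and these must lie in a single degree. Hence the maximally non-negative subcategories are the shifts of $\cE$.

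(2) Set $P_i=\Lambda(i)$, so that $\Hom(P_i,P_j)=0$ unless $j-i\in\{0,1\}$. Let $\cH$ consist of the bounded complexes whose term in degree $n$ is a sum of copies of $P_n$. Then $\Hom(\cH,\Sigma^m\cH)=0$ for $m<0$. A differential with entries in $(T)$ only has components $P_i\to P_{i+1}$, so every object is a finite direct sum of shifts of objects of $\cH$. Let $\cU$ and $\cV$ consist of the finite direct sums of objects of $\Sigma^m\cH$ with $m\geq0$ and $m\leq0$, respectively. Then $\Hom(\Sigma\cU,\cV)=0$, and every object is the direct sum of an object of $\Sigma\cU$ and an object of $\cV$. So $(\cU,\cV)$ is a bounded t-structure.
\end{proof}

\end{document}
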